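\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand\bbC{\mathbb C}
\newcommand\bbD{\mathbb D}
\newcommand\bbR{\mathbb R}
\newcommand\bbZ{\mathbb Z}
\newcommand\CP{\mathbb{CP}}
\newcommand\RP{\mathbb{RP}}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\cI{\mathcal I}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\bV{\overline V}
\newcommand\bL{\overline L}
\newcommand\ta{\widetilde a}
\newcommand\tal{\widetilde\alpha}
\DeclareMathOperator\Id{Id}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\St{St}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Fill{Fill}
\DeclareMathOperator\Sq{Sq}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
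\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Fredholm realizations without stabilization]
{Fredholm realizations in the zero calculus\\ without stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which elliptic symbols, on a compact manifold with
boundary or a family of these, are symbols of Fredholm elements of the zero
calculus acting on the given bundles. We also identify the weak homotopy type
of the space of such operators. The vanishing of the Atiyah--Bott obstruction,
which Albin and Melrose showed to suffice after stabilization, does not suffice
without it, even on hyperbolic $5$-space. It does suffice if the rank is at
least half the dimension of the total space, and we find all dimensions of
fibre and base for which this bound is optimal.
\end{abstract}
\maketitle

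\tableofcontents

\section*{Introduction}

Let $M\to B$ be a fibration over a closed manifold of dimension $b$, whose
fibre $X$ is a compact manifold of dimension $n\ge2$ with non-empty boundary.
Let $E$ and $F$ be complex vector bundles of rank $r\ge1$ over $M$ and let
\[
a\in C^\infty({}^0S^*(M/B);\hom(E,F))
\]
be an elliptic symbol. By a \emph{Fredholm realization} of $a$ we mean a family
$A\in\Psi^0_0(M/B;E,F)$ in the zero calculus of \cite{Mazzeo,MM} which has
principal symbol $a$ and is Fredholm on $L^2$ on each fibre.

Write $V$ for the restriction of ${}^0T^*(M/B)$ to $\partial M$, $\bV$ for its
radial compactification and $SV$ for the sphere bundle at infinity. The
\emph{Atiyah--Bott obstruction} of $a$ is the class
\[
[E,F,a]\in K^0(\bV,SV).
\]
Albin and Melrose \cite{AM1} proved that, up to stabilization, its vanishing is
equivalent to the existence of a Fredholm realization. Stabilization replaces
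$a$ by $a\oplus\Id_{\bbC^N}$, so it changes the system, and the K-theory gives
no value for $N$. Here we answer the question for $a$ itself.

A \emph{filling} of $a$ is a continuous isomorphism
\[
\ta:E\oplus\bbC^N\longrightarrow F\oplus\bbC^N\ \text{ over }\bV,
\qquad \ta=a\oplus\Id\ \text{ over }SV,
\]
for some $N$. Fillings exist exactly when the Atiyah--Bott obstruction
vanishes; see \cite[II.2]{Karoubi}. If $x$ is a boundary defining function, then
$\nu=dx/x$ is a section of $V$ which is independent of $x$. It spans a line
bundle $L$, whose closure $\bL$ is a diameter in each fibre of $\bV$. We call a
filling \emph{split} if over $\bL$ it has the form $I\oplus\Id_{\bbC^N}$. Spaces
of fillings are understood as direct limits over $N$.

\begin{maintheorem}\label{exact}
An elliptic symbol $a$ has a Fredholm realization if and only if it has a split
filling. More precisely, for any $A\in\Psi^0_0(M/B;E,F)$ with symbol $a$, the
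following spaces are weakly homotopy equivalent:
\begin{enumerate}
\item the space of $R\in\Psi_0^{-\infty}(M/B;E,F)$ for which $A+R$ is Fredholm;
\item the space of Fredholm realizations of $a$;
\item the space of split fillings of $a$.
\end{enumerate}
The space of all Fredholm elements of $\Psi^0_0(M/B;E,F)$ is weakly equivalent
to the space of pairs formed by a continuous elliptic symbol and a split
filling of it.
\end{maintheorem}

The extra condition along $\bL$ disappears for large rank, and we can say where.

\begin{maintheorem}\label{range}
An elliptic symbol with vanishing Atiyah--Bott obstruction has a Fredholm
realization in each of the following cases:
\begin{enumerate}
\item[(i)] $2r\ge n+b$;
\item[(ii)] $r=1$;
\item[(iii)] $n$ is even and $b=0$;
\item[(iv)] $n\equiv0\bmod4$, $b=1$ and $2r\ge n$.
\end{enumerate}
Conversely, suppose that $n+b\ge5$ and that the pair $(n,b)$ is not one of those
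in \textup{(iii)} or \textup{(iv)}. Then on some fibration with these dimensions
there is an elliptic symbol of rank $\lceil (n+b)/2\rceil-1$ which has vanishing
Atiyah--Bott obstruction and no Fredholm realization.
\end{maintheorem}

If $n+b\le4$ then (i) and (ii) cover all ranks. Thus the theorem decides, for
every $(n,b)$, whether the bound (i) is optimal. In case (iv) with $n\ge8$ we do
not determine how much further it can be lowered.

For a single manifold there remains the case $n=2k+1$, $r\le k$. Freezing $a$ at
a point of a boundary component $Y$ gives a class
$\alpha_Y\in\pi_{2k}(U(r))$, defined up to sign. Inclusion induces
\[
\kappa:\pi_{2k}(U(r))\longrightarrow\pi_{2k}(U(k))\cong\bbZ/k!,
\]
where the last group was computed by Bott \cite{Bott}.
Proposition~\ref{single} gives the obstruction on any $X$, and has the following
consequences.

\begin{maintheorem}\label{odd}
Let $B$ be a point, $n=2k+1$ and $r\le k$, and let $a$ have vanishing
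Atiyah--Bott obstruction.
\begin{enumerate}
\item[(i)] If $X$ is a domain in $\bbR^n$ and $E$, $F$ are trivial, then $a$ has
a Fredholm realization if and only if
\[
\chi(Y)\,\alpha_Y=0\quad\text{and}\quad\kappa(\alpha_Y)=0
\]
for each boundary component $Y$ with $\chi(Y)\ne0$.
\item[(ii)] If $a(-\xi)=\pm a(\xi)$, as for a differential operator, and each
boundary component has even Euler characteristic, then $a$ has a Fredholm
realization. The second condition holds whenever $\partial X$ is connected.
\end{enumerate}
\end{maintheorem}

For instance, write $\bbR^5=\bbR\times\mathbb H$ and regard the unit quaternions
as $SU(2)$. On the $5$-ball, the compactification of hyperbolic $5$-space, the
constant symbol
\begin{equation}\label{example}
a(t,q)=t+q\,i\,\bar q\,/|q|,\qquad t^2+|q|^2=1,
\end{equation}
smoothed near $q=0$, has vanishing Atiyah--Bott obstruction and no Fredholm
realization. So the proposition in the introduction of \cite{AM1}, the last
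corollary of \cite[\S5]{AM1}, and their counterpart for the zero calculus in
\cite{AM2} must be read stably, as the abstract of \cite{AM1} indicates. Even
for $3\times3$ systems there is no bound, independent of the dimension, on the
stabilization which is needed (Corollary~\ref{ball}).

As far as we know, earlier results on this question are all stable. The
obstruction comes from the work of Atiyah and Bott \cite{AB} and Boutet de
Monvel \cite{Boutet} on boundary problems, where auxiliary bundles on the
boundary may be chosen freely. The K-theory of the scattering calculus was
computed by Melrose and Rochon \cite{MR}, and that of the zero calculus in
\cite{AM1} and by Ditsche \cite{Ditsche}. Fibred boundaries are treated in
\cite{AM2,MR,Savin}. Debord and Skandalis \cite{DS} showed that the
$C^*$-algebra of a Lie groupoid is stable if no orbit has dimension zero; this
hypothesis fails at each boundary point for the zero structure.

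Our analytic input is Lauter's description \cite{Lauter} of the reduced normal
operator, in the form given in \cite{AM1}. The pair $L\subset V$ already appears
in the cohomological index formula of \cite{AM3}. We use a Toeplitz-type algebra
with trivial K-theory in the manner of the proofs of Bott periodicity by Atiyah
\cite{AtiyahBP} and Cuntz \cite{Cuntz}.

In \S\ref{Operators} the problem is transferred to a Banach space of symbols,
and Theorem~\ref{exact} is proved in \S\ref{Split}. The obstruction to splitting
a filling is set up in \S\ref{Obstruction}, which gives the first half of
Theorem~\ref{range}. The examples for the second half are constructed in
\S\ref{Families}. Theorem~\ref{odd} and a comparison with the scattering
calculus occupy \S\ref{Single}.

\section{Operators}\label{Operators}

\subsection{Half-discs}

Fix a product decomposition near the boundary and a metric on the fibres of
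$\partial M\to B$. Then $V=L\oplus W$ with $W\cong T^*(\partial M/B)$. Let $T$
be the unit sphere bundle of $W$; it maps onto $\partial M$ since $n\ge2$. Let
$\bbD$ be the radial compactification of the half-plane
$\{(\xi,\rho):\rho\ge0\}$, let $\Gamma$ be its boundary circle, and let
$*\in\Gamma$ be the corner $(+\infty,0)$. The map
\[
\varpi:T\times\bbD\longrightarrow\bV,\qquad
(\omega,\xi,\rho)\longmapsto\xi\nu+\rho\omega,
\]
sends $T\times\Gamma$ onto $Z=SV\cup\bL$ and its complement bijectively onto
$\bV\setminus Z$. By compactness,
\begin{equation}\label{attach}
\bV=Z\cup_\varpi(T\times\bbD).
\end{equation}

\subsection{Reduced normal operator}

We recall what is needed from \cite{Lauter} and \cite[\S1]{AM1}. The reduced
normal operator of $A\in\Psi^0_0(M/B;E,F)$ is a smooth family $\cN(A)(\omega)$,
$\omega\in T$, of operators of order zero on the half-line $0<\rho<\infty$. They
are of b-type at $0$ and of cusp type at $\infty$. Take a coordinate $u\in\bbR$
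equal to $\log\rho$ for small $\rho$ and to $\rho$ for large $\rho$, so that
scalar operators of this type act on $H=L^2(\bbR_u)$.

Their norm closure is the $C^*$-algebra generated by the operators $f(u)$ and
$g(D_u)$ with $f,g\in C([-\infty,\infty])$. It contains the compact operators
$\cK$. The quotient is the algebra of continuous functions on the boundary of
the square $[-\infty,\infty]^2$, with $f(u)g(D_u)$ having symbol $f(u)g(\xi)$.
The symbol of $\cN(A)(\omega)$ is
\[
I(A)(\xi\nu)\ \text{ at }u=-\infty,\qquad
a(\xi\nu+\omega)\ \text{ at }u=+\infty,\qquad
a(\pm\nu)\ \text{ at }\xi=\pm\infty.
\]
Here $a=\sigma(A)$ is extended to be homogeneous of degree zero. The indicial
family $I(A)$ depends on the base point of $\omega$ but not on $\omega$ itself.
It is a section of $\hom(E,F)$ over $\bL$ which agrees with $a$ at the ends, so
the two define a section $a\cup I(A)$ over $Z$.

Collapsing the two sides $\xi=\pm\infty$ turns the boundary of the square into
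$\Gamma$. The operators with symbol constant on each of these sides therefore
form an extension
\begin{equation}\label{ext}
0\longrightarrow\cK\longrightarrow\cT\overset\tau\longrightarrow
C(\Gamma)\longrightarrow0,
\end{equation}
and
\[
\cN(A)\in C(T;\cT\otimes\hom(E,F)),\qquad
\tau\cN(A)=\varpi^*(\sigma(A)\cup I(A)).
\]
We use three further facts from the same references.
\begin{enumerate}
\item[(Z1)] $A$ is Fredholm if and only if $\sigma(A)$ is invertible and each
$\cN(A)(\omega)$ is invertible on $L^2$.
\item[(Z2)] Every smooth symbol is the principal symbol of some $A$.
\item[(Z3)] Any compactly supported smooth section of $\hom(E,F)$ over
$(0,\infty)_s\times W_\eta$ is the tangential Fourier transform of the normal
kernel of an element of $\Psi_0^{-\infty}$. In polar coordinates
$\eta=\rho\omega$ it is the kernel of $\cN(\omega)$, with $s$ the ratio of the
two radial variables. Its Mellin transform at $\eta=0$ is the indicial family.
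\end{enumerate}
Conjugation by powers of $x$ preserves the calculus and the principal symbol, so
the choice of a weight on $L^2$ does not affect our results.

\subsection{Completion}

Let $\Sigma$ be the Banach space of triples $(a,I,P)$ in which $a$ is a
continuous symbol on ${}^0S^*(M/B)$, $I$ is a continuous section of $\hom(E,F)$
over $\bL$ matching $a$ at the ends, and
\[
P\in C(T;\cT\otimes\hom(E,F)),\qquad\tau P=\varpi^*(a\cup I).
\]
Let $\Sigma(a)$ be the affine subspace on which $a$ is fixed. The triples with
$a$ and $P$ invertible form open subsets $\cF_0\subset\Sigma$ and
$\cF_0(a)\subset\Sigma(a)$. For these triples $I$ is invertible too.

\begin{proposition}\label{complete}
The map $\lambda=(\sigma,I,\cN)$ is a weak equivalence from the space of
Fredholm families to $\cF_0$. It also gives weak equivalences from the spaces
\textup{(1)} and \textup{(2)} of Theorem~\ref{exact} to $\cF_0(a)$.
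\end{proposition}

\begin{proof}
The sections in (Z3) supported in $\eta\neq0$ give all smooth families of
compactly supported smooth kernels. These are dense in
$C(T;\cK\otimes\hom(E,F))$, which is the kernel of the surjection
$\Sigma(0)\to C_0(L;\hom(E,F))$. The indicial families in (Z3) are dense in the
target of this surjection. Hence $\lambda(\Psi_0^{-\infty})$ is dense in
$\Sigma(0)$. Using (Z2) in the same way, $\lambda(\Psi_0^0)$ is dense in
$\Sigma$.

By (Z1), in each of the three cases we have a continuous affine map $\lambda$
with dense range and are comparing an open set $O$ with $\lambda^{-1}(O)$. The
argument is now the usual one (cf.\ \cite{Palais}). Let $f:D^j\to O$, $j\ge0$,
be given with a lift over $\partial D^j$. Extend the lift by coning to a map $g$
from $D^j$ to the domain of $\lambda$. Then $f-\lambda g$ vanishes on
$\partial D^j$, so it is a uniform limit of finite sums
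$\sum\psi_i\lambda(R_i)$ with scalar functions $\psi_i$ vanishing on
$\partial D^j$. For a close enough approximation, $g+\sum\psi_iR_i$ lifts a map
which is linearly homotopic to $f$ in $O$, relative to $\partial D^j$.
\end{proof}

\section{Split fillings}\label{Split}

\subsection{Two contractible groups}

Let $\cA$ be one of $\cT$, $C(\bbD)$ and $C(\Gamma)$, and let $\cA_*$ be the
ideal of elements whose image in $C(\Gamma)$ vanishes at $*$. Denote by
$G_N(\cA)$ the group of invertible elements of
\[
\Id+C\big(T;\cA_*\otimes\End(E\oplus\bbC^N)\big),
\]
and by $G_\infty(\cA)$ the direct limit. A surjection of Banach algebras induces
a locally trivial fibration of such groups onto a union of components. Compact
subsets of the direct limits lie in a finite stage. Thus
\begin{equation}\label{two}
G_N(\cT)\longrightarrow G_N(C(\Gamma))\longleftarrow G_N(C(\bbD))
\end{equation}
are Serre fibrations, not necessarily surjective, for $0\le N\le\infty$.

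\begin{lemma}\label{contractible}
The groups $G_\infty(\cT)$ and $G_\infty(C(\bbD))$ are weakly contractible.
\end{lemma}

\begin{proof}
Choose $E'$ with $E\oplus E'$ trivial. Bracketing
$E\oplus E'\oplus E\oplus\cdots$ in two ways identifies $G_\infty(\cA)$ with the
stable general linear group of $C(T)\otimes\cA_*$. Hence
$\pi_jG_\infty(\cA)=K_{j+1}(C(T)\otimes\cA_*)$. For $\cA=C(\bbD)$ this vanishes
since $\bbD$ contracts to $*$.

For $\cT$ consider
\[
(D_u-i\tanh u)(D_u+i)^{-1}=\Id-i(1+\tanh u)(D_u+i)^{-1}\in\Id+\cT_*.
\]
Its symbol is $(\xi-i)/(\xi+i)$ at $u=+\infty$ and $1$ elsewhere, so it
generates $K_1(C(\Gamma)_*)=\bbZ$. Its index is $1$, because
$\partial_u+\tanh u$ has $L^2$ null space spanned by $1/\cosh u$ and its adjoint
has none. The six term sequence of $\cK\to\cT_*\to C(\Gamma)_*$ now shows that
$\cT_*$ has trivial K-theory. By the K\"unneth theorem
\cite[23.1.3]{Blackadar}, so does $C(T)\otimes\cT_*$.
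\end{proof}

\subsection{The homotopy type}

\begin{proof}[Proof of Theorem~\ref{exact}]
Let $\cD$ be the space of invertible matching pairs $(a,I)$, and define
\[
\gamma:\cD\longrightarrow G_N(C(\Gamma)),\qquad
\gamma(a,I)=a(\nu)^{-1}\varpi^*(a\cup I)\oplus\Id_{\bbC^N}.
\]
Let $\cF_N\to\cD$ and $\cS_N\to\cD$ be the pull-backs under $\gamma$ of the two
fibrations \eqref{two}. After multiplication by $a(\nu)\oplus\Id$, the fibre of
$\cF_N$ over $(a,I)$ consists of the invertible families with symbol
$\varpi^*(a\cup I)\oplus\Id$. In particular $\cF_0$ is the space defined
earlier. By \eqref{attach}, the fibre of $\cS_N$ consists of the fillings of $a$
which equal $I\oplus\Id$ on $\bL$. So $\cS_\infty$ is the space of symbols with
split fillings.

The pull-back of a Serre fibration is a homotopy pull-back. By
Lemma~\ref{contractible}, both $\cF_\infty$ and $\cS_\infty$ are therefore weakly
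equivalent to the homotopy fibre of $\gamma:\cD\to G_\infty(C(\Gamma))$ over the
identity.

It remains to see that $\cF_0\to\cF_N$ is a weak equivalence for finite $N$. Both
spaces fibre over $\cD$, so it is enough to compare the fibres over a point
$(a,I)$. Choose any $P$ with $(a,I,P)\in\Sigma$. This is a norm continuous
Fredholm family $H\otimes E\to H\otimes F$ over $T$, and the fibre of $\cF_N$ is
the set of invertible compact perturbations of $P\oplus\Id_{H\otimes\bbC^N}$.

All the Hilbert bundles here are trivial by Kuiper's theorem. A Fredholm family
with an invertible compact perturbation has index zero in $K^0(T)$. Conversely,
a family with index zero is homotopic to a constant invertible one, by the
Atiyah--J\"anich theorem \cite[Appendix]{AtiyahK}. Projecting the homotopy to
the Calkin algebra and lifting it to invertible families gives an invertible
compact perturbation. Since $P$ and $P\oplus\Id$ have the same index, the two
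fibres are empty or non-empty together.

If they are non-empty we may take $P$ invertible. The map between them is then a
translate of the inclusion of the invertible elements of $\Id+C(T;\cK(H))$ in
those of $\Id+C(T;\cK(H\oplus H))$. This is a homotopy equivalence, since the
corner inclusion of compact operators is homotopic, through $*$-homomorphisms,
to an isomorphism.

Thus $\cF_0$ is weakly equivalent to $\cS_\infty$. The same proof applies with
$\cD$ replaced by its subspace on which $a$ is fixed.
Proposition~\ref{complete} now gives all the assertions.
\end{proof}

\section{The obstruction to splitting}\label{Obstruction}

\subsection{Frames}

Let $\St_N(F)$ be the bundle over $\partial M$ of injective linear maps
$\bbC^N\to F\oplus\bbC^N$, based at the standard inclusion, and let $\St(F)$ be
the limit over $N$. Its fibre has the homotopy type of $U/U(r)$. This is
$2r$-connected, and $\pi_{2r+1}\cong\bbZ$ is generated by the unit sphere of
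$F\oplus\bbC$ in $\St_1(F)$.

Write $S^V$ for the fibrewise one-point compactification of a vector bundle $V$.
The restriction of a filling to the summand $\bbC^N$ is a fibrewise based map
\[
\phi_{\ta}:S^V=S^L\wedge S^W\longrightarrow\St(F).
\]
Let $\cL(F)$ be the space of fibrewise based maps $S^L\to\St(F)$, that is, of
sections of the fibrewise loop space $\Omega\St(F)$. Denote by
\[
o(\ta)\in\pi_0\cL(F)
\]
the class of the restriction of $\phi_{\ta}$ to $S^L$. If $\phi_{\ta}$ is viewed
as a map $S^W\to\Omega\St(F)$, then $o(\ta)$ is its composite with the zero
section.

\begin{lemma}\label{frames}
Let $\Fill(a)$ and $\cS(a)$ be the spaces of fillings and of split fillings.
Then
\[
\cS(a)\longrightarrow\Fill(a)\longrightarrow\cL(F)
\]
is a homotopy fibre sequence. In particular, $a$ has a Fredholm realization if
and only if $o(\ta)$ is trivial for some filling $\ta$.
\end{lemma}

\begin{proof}
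The second map is the composite of two Serre fibrations, namely restriction to
$\bL$ and then restriction to $\bbC^N$. The fibre of the latter over the base
point consists of the isomorphisms
$\left(\begin{smallmatrix}I&0\\ C&\Id\end{smallmatrix}\right)$ over $\bL$ with
the prescribed values at the ends. Scaling $C$ to zero is a deformation
retraction onto the split ones. So the inclusion of $\cS(a)$ in the fibre of the
composite is a weak equivalence. Now apply Theorem~\ref{exact}.
\end{proof}

\begin{lemma}\label{realize}
Every fibrewise based map $\phi:S^V\to\St_N(F)$ equals $\phi_{\ta}$ for a filling
$\ta$ of some smooth automorphism $a$ of $F$ over $SV$.
\end{lemma}

\begin{proof}
The space $\bV$ deformation retracts onto the end $+\infty\nu$ of $\bL$, where
$\phi$ is the standard inclusion. Hence $\phi$ lifts to an automorphism of
$F\oplus\bbC^N$ over $\bV$. Over $SV$ the lift has the form
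$\left(\begin{smallmatrix}a&0\\ C&\Id\end{smallmatrix}\right)$. Extend $C$ to
$\bV$ and multiply on the right by
$\left(\begin{smallmatrix}\Id&0\\ -C&\Id\end{smallmatrix}\right)$. A small change
in the upper left block then makes $a$ smooth. Neither step alters the
restriction to $\bbC^N$.
\end{proof}

\subsection{The primary class}

The primary difference between $\phi_{\ta}$ and the constant map lies in
$H^{2r+1}(\bV,SV;\bbZ)=H^{2r}_c(W;\bbZ)$. The coefficients are untwisted because
$U(r)$ is connected. Its restriction to the zero section,
\[
c(\ta)\in H^{2r}(\partial M;\bbZ),
\]
is the first obstruction to the triviality of $o(\ta)$, and the only one if
$\dim\partial M=2r$. By the Thom isomorphism,
\begin{equation}\label{euler}
c(\ta)=e(W)\cup q,
\end{equation}
where the Euler class $e(W)$ and the class $q$, of degree $2r-n+1$, have integer
coefficients twisted by the orientations of $W$.

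To control the choice of filling, let $\cI(W)$ be the image of the restriction
map $K^0_c(W)\to K^0(\partial M)$. Let $s_i$ be the integral characteristic class
given by the sum of the $i$th powers of the Chern roots, with $s_0$ the rank.

\begin{lemma}\label{indet}
If $a$ has a Fredholm realization, then for each filling $\ta$ there is
$v\in\cI(W)$ such that
\begin{equation}\label{chern}
c(\ta)=\sum_{i=0}^r(-1)^ic_{r-i}(F)\,s_i(v).
\end{equation}
\end{lemma}

\begin{proof}
Let $\ta_0$ be a split filling; we may assume that it has the same $N$ as $\ta$.
Then $g=\ta\,\ta_0^{-1}$ is the identity over $SV$, so it has a class in
$K^{-1}(\bV,SV)\cong K^0_c(W)$. Let $v\in\cI(W)$ be the restriction of this
class. Clutching $F\oplus\bbC^N$ by the loop $g|_{\bL}$ gives a bundle $F_g$ over
$\partial M\times S^2$ with class $[F]+N+v\beta$, where $\beta$ is the Bott
class.

Put $\iota=c_1(\beta)$. The class $c_{r+1}(F_g)$ is the primary obstruction to an
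$N$-frame in $F_g$. Over $\bL$ we have $g|_{\bbC^N}=\phi_{\ta}$, so computing the
obstruction from the standard frame over one hemisphere gives
$c_{r+1}(F_g)=\pm c(\ta)\,\iota$. On the other hand, the total Chern class of
$v\beta$ is $1+\iota\sum_i(-1)^is_i(v)$. Indeed for a line bundle with first
Chern class $z$ it is $(1+z+\iota)/(1+z)$, and the splitting principle gives the
general case. The Whitney formula yields \eqref{chern}, after changing the sign
of $v$ if necessary.
\end{proof}

\subsection{The stable range}

\begin{proof}[Proof of Theorem~\ref{range}, \textup{(i)--(iv)}]
Choose a filling $\ta$.

(i) The fibre of $\Omega\St(F)$ is $(2r-1)$-connected and
$\dim\partial M\le2r-1$. So $\cL(F)$ is connected and Lemma~\ref{frames}
applies.

(ii) The function $a(\nu)^{-1}a:SV\to\bbC^*$ equals $1$ on the section $\nu$. It
is trivial on the fundamental group of each fibre; for $n=2$ this follows by
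restricting the Atiyah--Bott obstruction to the fibre. It therefore has a
continuous logarithm. Extending the logarithm to $\bV$ gives a filling with
$N=0$, which is split.

(iii) If $W$ has a nowhere vanishing section $\omega$, then $t\omega$,
$0\le t\le\infty$, deforms the zero section of $S^W$ to the base section, so
$o(\ta)$ is trivial. Such a section exists when $b=0$ and $\partial X$ has odd
dimension.

(iv) By (i) we may assume that $2r=n=\dim\partial M$, so $r$ is even. We show
that $c(\ta)=0$ on each component $Y$ of $\partial M$, by a computation with Wu
classes like those of Massey \cite{Massey}. As $W$ has odd rank, $2e(W)=0$. So
\eqref{euler} settles the case of orientable $Y$.

Otherwise $H^n(Y;\bbZ)=\bbZ/2$ and we may reduce mod $2$. Since $b=1$ we have
$TY\cong W\oplus\bbR$, so $c(\ta)$ reduces to $w_{n-1}q$, where $w_i=w_i(Y)$. The
class $q$ has degree one and comes from twisted integer cohomology, so
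$\Sq^1q=w_1q$. With $\upsilon_r$ the Wu class of degree $r$, Wu's formula and an
Adem relation give
\[
w_{n-1}=\Sq^{r-1}\upsilon_r=\Sq^1z,\qquad z=\Sq^{r-2}\upsilon_r.
\]
Therefore $w_{n-1}q=\Sq^1(zq)+z\Sq^1q=w_1zq+zw_1q=0$.
\end{proof}

The argument for (i) also shows when the K-groups computed in \cite[\S4]{AM1}
classify the realizations on the given bundles.

\begin{corollary}
If the Atiyah--Bott obstruction of $a$ vanishes and $0\le j<2r-\dim M$, then
$\pi_j$ of the space of Fredholm realizations of $a$ is
$K_c^{-j}(T^*(\partial M/B))$. For $j=0$ this is a bijection depending on a base
point.
\end{corollary}

\begin{proof}
By obstruction theory $\cL(F)$ is $(2r-\dim M)$-connected, so
$\pi_j\cS(a)=\pi_j\Fill(a)$. The stable automorphisms of $F$ over $\bV$ which
are the identity over $SV$ act simply transitively on $\Fill(a)$. They form a
group with $\pi_j=K^{-j-1}(\bV,SV)\cong K_c^{-j}(W)$.
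\end{proof}

\section{Optimality of the stable range}\label{Families}

We shall use the Poincar\'e--Hopf theorem in the following form. On a closed
connected manifold $Q$ of dimension $m>0$ there is a vector field with all its
zeros inside a given disc $D$, and with total index $\chi(Q)$. Scaling it to
infinity outside $D$ shows that
\begin{equation}\label{PH}
\parbox{0.8\textwidth}{the zero section of $S^{TQ}$ is homotopic to a section
which is the base point outside $D$ and is given over $D$ by a map
$D/\partial D\to S^m$ of degree $\chi(Q)$.}
\end{equation}

All our examples have the form $M=Y\times[0,1]$, where $Y\to B$ has closed fibres
and vertical tangent bundle $W$. Take a bundle $F$ of rank $r$ over $Y$ and a
fibrewise based map
\[
\phi:S^{\bbR\oplus W}\longrightarrow S^{\bbR\oplus F}
\cong S(F\oplus\bbC)\subset\St_1(F).
\]
Lemma~\ref{realize} provides a symbol, which we take to be constant along
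$[0,1]$. It has a filling at both ends, so its Atiyah--Bott obstruction
vanishes. Up to sign, $c(\ta)$ on $Y$ is obtained by pulling back the Thom class
of $\bbR\oplus F$ and restricting to the zero section of $W$. It suffices to
arrange that \eqref{chern} has no solution.

Write $\beta_p$ and $\iota_p$ for generators of $\widetilde K^0(S^{2p})$ and
$H^{2p}(S^{2p};\bbZ)$, and also for their pull-backs under maps of degree one. A
factor $S^{2j}$ below is to be omitted when $j=0$, and $\beta_0=1$, $\iota_0=1$.
The splitting principle gives $s_h(vv')=\sum_i\binom hi s_i(v)s_{h-i}(v')$, and
$s_p(\beta_p)=\pm p!\,\iota_p$. Hence
\begin{equation}\label{newton}
s_{i+p}(v\beta_p)=\pm\frac{(i+p)!}{i!}\,s_i(v)\,\iota_p,\qquad
s_h(v\beta_p)=0\ \text{ for }h<p.
\end{equation}

\subsection{Fibres of odd dimension}

Let $n=2k+1$, $b=2j$ and $r=k+j\ge2$. Take $Y=S^{2k}\times S^{2j}\to S^{2j}$ and
$F=\bbC^r$. The bundle $\bbR\oplus W$ is trivial. Over $(y,z)\in Y$ define
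\[
\phi(\xi)=\xi\wedge z\in S^{2k+1}\wedge S^{2j}=S^{2r+1}.
\]
Then $c(\ta)=\pm e(W)\iota_j=\pm2\iota_k\iota_j$. By \eqref{PH}, $\cI(W)$ lies in
the span of $2\beta_k$ and $2\beta_k\beta_j$. So the right side of \eqref{chern}
is divisible by $2\cdot r!\ge4$, and there is no Fredholm realization. Pulling
the example back to $B\times S^1$ covers $b=2j+1$.

\subsection{Fibres of even dimension}

Here $\phi$ will be the suspension of a fibrewise based map $f:S^W\to S^F$. Let
$\bar c(f)$ be the reduction of $c(\ta)$ mod $2$, that is, the pull-back of the
mod $2$ Thom class of $F$ under the section $f(0)$. It is multiplicative under
products of fibrations and smash products of maps.

Suppose that $Y'\to B$ has a complex vertical tangent bundle $W'$, and let
$\Lambda$ be a real line bundle over $Y'$. The circle bundle $Y=S^\Lambda$ over
$Y'$ fibres over $B$ with $W\cong W'\oplus\Lambda$. Put
$F=W'\oplus(\Lambda\otimes\bbC)\cong W\oplus\Lambda$, and over $z\in S^\Lambda$
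set $f(w)=w\wedge z$. Then
\[
\bar c(f)=w_{\mathrm{top}}(W')\,w_1(\Lambda)\,U_\Lambda,
\]
where $U_\Lambda\in H^1(S^\Lambda;\bbZ/2)$ is the Thom class. By the
Leray--Hirsch theorem this is non-zero if
$w_{\mathrm{top}}(W')w_1(\Lambda)\ne0$ on $Y'$. We obtain three fibrations
$Y_d$, with data $W_d$, $F_d$, $f_d$ satisfying $\bar c(f_d)\neq0$.

\begin{itemize}
\item $Y_1$ is the Klein bottle. Here $Y'=B=S^1$, $W'=0$ and $\Lambda$ is the
M\"obius bundle.
\item For $Y_2$, let $\ell$ be the tautological line bundle over $B=\RP^2$ and
$Y'=S^\ell\times_BS^\ell$, so $W'=\ell\otimes\bbC$. Choose $\Lambda$ with
$w_1(\Lambda)$ the Thom class of the first factor. Then
$w_2(W')w_1(\Lambda)=w_1(\ell)^2w_1(\Lambda)\ne0$, again by Leray--Hirsch.
\item $Y_3=Y_1\times Y_1\times Y_1$, over the $3$-torus.
\end{itemize}
In each case the dimension of the base and the rank of $F_d$ are equal to $d$.
The ranks of $W_1,W_2,W_3$ are $1,3,3$.

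\begin{lemma}\label{even}
Let $v\in\cI(W_d)$ and $p\ge0$, with $d+p\ge2$. Then every $s_h(v\beta_p)$
vanishes mod $2$.
\end{lemma}

\begin{proof}
We apply \eqref{newton}. In all cases $s_0(v)=0$. For $d=1$ only $s_1(v)$ can be
non-zero, and its coefficient $(p+1)!$ is even.

For $d=2,3$ the class $v$ comes from the Thom space of a bundle of rank three, so
$c_1(v)=0$. Thus $s_1(v)=0$, $s_2(v)=-2c_2(v)$ and $s_3(v)=3c_3(v)$. As
$\dim Y_2=5$ and $\dim Y_3=6$, only $c_3(v)$ on $Y_3$ remains. Mod $2$ we have
$c_3(v)=\Sq^2c_2(v)$, and the Thom isomorphism gives
\[
c_2(v)=w_3(W_3)z=t_1t_2t_3z.
\]
Here $z$ has degree one and the $t_i$ are pulled back from the three base
circles. Since $t_i^2=0$, the Cartan formula gives
$\Sq^2c_2(v)=t_1t_2t_3\Sq^2z=0$.
\end{proof}

Now put
\[
Y=Y_d\times\CP^{2l}\times S^{2j},\qquad F=F_d\oplus T\CP^{2l}\oplus\bbC^j,
\]
with $\CP^{2l}$ part of the fibre and $S^{2j}$ part of the base. Over a point
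with last coordinate $z$ let $f(w\wedge w')=f_d(w)\wedge w'\wedge z$. Since
$\chi(\CP^{2l})$ is odd,
\[
\bar c(f)=\bar c(f_d)\,\iota_{2l}\,\iota_j\ne0.
\]
By \eqref{PH} and Bott periodicity, each element of $\cI(W)$ has the form
\[
v\,\beta_{2l}\beta_j+v'\beta_{2l},\qquad v,v'\in\cI(W_d),
\]
where the second term is omitted if $j=0$. Suppose that $r=d+2l+j\ge2$. By
Lemma~\ref{even} the first term contributes nothing to \eqref{chern} mod $2$. The
contribution of the second is pulled back from $Y_d\times\CP^{2l}$, so it cannot
equal $\bar c(f)$. Thus there is no Fredholm realization. The dimensions obtained
are
\[
\begin{array}{c|ccc}
d&n&b&r\\ \hline
1&4l+2&2j+1&2l+j+1\\
2&4l+4&2j+2&2l+j+2\\
3&4l+4&2j+3&2l+j+3
\end{array}
\]
and the first row may also be pulled back to $B\times S^1$, giving $b=2j+2$. In
every case $r=\lceil(n+b)/2\rceil-1$. Together with the odd-dimensional examples
these cover all the pairs $(n,b)$ required, and Theorem~\ref{range} is proved.

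\section{A single manifold}\label{Single}

\subsection{The Euler characteristic}

Let $B$ be a point and $n=2k+1$, and let $a$ have rank $r\le k$ and vanishing
Atiyah--Bott obstruction. Fillings may be chosen independently over the boundary
components. So fix one component $Y$, restrict $V$ and $\cL(F)$ to it, and choose
a disc $D\subset Y$ with centre $y$.

On the fibre at $y$, the map $\phi_{\ta}$ defines a class
$\tal\in\pi_n(U/U(r))$. In the exact sequence
\begin{equation}\label{les}
\bbZ=\pi_n(U)\overset{i}\longrightarrow\pi_n(U/U(r))
\overset\partial\longrightarrow\pi_{2k}(U(r))\longrightarrow0
\end{equation}
we have $\partial\tal=\alpha_Y$, because $\ta$ lifts $\phi_{\ta}$. The other
fillings are the $g\ta$, with $g$ a stable automorphism over $\bV$ equal to the
identity over $SV$. Passing to $g\ta$ changes $\tal$ to $\tal+i(g_y)$. Let
\[
\jmath:\pi_n(U/U(r))=\pi_{2k}\big(\Omega(U/U(r))\big)\longrightarrow\pi_0\cL(F)
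\]
be the map which regards a based map on $D/\partial D$ as a section supported in
$D$.

\begin{proposition}\label{single}
We have $o(\ta)=\jmath(\chi(Y)\tal)$. Hence $a$ has a Fredholm realization if and
only if, for each boundary component $Y$, there is $g\in K^{-1}(\bV,SV)$ for
which $\jmath\big(\chi(Y)(\tal+i(g_y))\big)$ is trivial.
\end{proposition}

\begin{proof}
The class $o(\ta)$ is the composite of $\phi_{\ta}:S^W\to\Omega\St(F)$ with the
zero section, which we replace by the section in \eqref{PH}. Over $D$, trivialize
$W$ and $F$ and deform $\phi_{\ta}$, through fibrewise based maps, to its value
at $y$. The composite becomes $\tal$ preceded by a map of degree $\chi(Y)$. The
second statement follows from Lemma~\ref{frames}.
\end{proof}

\subsection{Euclidean domains}

\begin{proof}[Proof of Theorem~\ref{odd}\textup{(i)}]
Since $F$ is trivial, $\pi_0\cL(F)$ is the set of based homotopy classes of maps
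from the one-point compactification $(Y\times\bbR)^+$ to $U/U(r)$. The map
$\jmath$ is induced by the collapse onto
$(\operatorname{int}D\times\bbR)^+=S^n$. A tubular neighbourhood of $Y$ in
$\bbR^n$ gives a collapse $S^n\to(Y\times\bbR)^+$, and the composite of the two
has degree $\pm1$. So $\jmath$ is injective.

Since $V$ is trivial, $g_y$ can be any element of $\pi_n(U)$. The condition at
$Y$ is therefore that $\alpha_Y$ have a lift $\tal$ in \eqref{les} with
$\chi(Y)\tal=0$. This is no restriction if $\chi(Y)=0$.

Suppose $\chi(Y)\ne0$ and consider
$h:\pi_n(U/U(r))\to\pi_n(U/U(k))=\bbZ$. Comparing \eqref{les} for $r$ and for
$k$ shows that $h\circ i$ is multiplication by $\pm k!$ and that
$\kappa(\alpha_Y)=h(\tal)\bmod k!$. If $\chi(Y)\tal=0$, then $h(\tal)=0$ and both
conditions of the theorem hold. Conversely, if $\kappa(\alpha_Y)=0$ we may choose
$\tal$ with $h(\tal)=0$. If also $\chi(Y)\alpha_Y=0$, then $\chi(Y)\tal$ lies in
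the image of $i$, on which $h$ is injective. Hence $\chi(Y)\tal=0$.
\end{proof}

\begin{corollary}\label{ball}
On the $(2k+1)$-ball, a constant symbol of rank $r\le k$ and class
$\alpha\in\pi_{2k}(U(r))$ has vanishing Atiyah--Bott obstruction. It has a
Fredholm realization if and only if $2\alpha=0$ and $\kappa(\alpha)=0$. In
particular \eqref{example} has none. For each $k\ge3$ there is such a symbol $a$
of rank $3$ for which $a\oplus\Id_{\bbC^N}$ has a Fredholm realization exactly
when $N\ge k-2$.
\end{corollary}

\begin{proof}
A constant filling exists because $\pi_{2k}(U)=0$, and the criterion follows
since $\chi(S^{2k})=2$. The map \eqref{example} is the suspension of the Hopf
map, which generates $\pi_4(U(2))=\bbZ/2$. In that case $\kappa$ is the identity.

For the last statement it suffices, by Theorem~\ref{range}(i), to find
$\alpha\in\pi_{2k}(U(3))$ with $\kappa(\alpha)\ne0$. For $j\ge1$, Toda's element
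$\alpha_j\in\pi_{4j+2}(S^3)$ of order three has non-zero complex $e$-invariant
(\cite[Ch.~XIII]{Toda}, \cite[\S\S11--12]{AdamsJ}). If $k=2j+1$, compose
$\alpha_j$ with a generator of $\pi_3(U(3))=\pi_3(U)$. If $k=2j+2$, compose its
double suspension with a generator of $\pi_5(U(3))=\pi_5(U)$.

If the composite were null-homotopic in $U(k)$, the generator would extend to a
map from the mapping cone to $U(k)$. The component of degree $2k+1$ of the odd
Chern character vanishes on $U(k)$, since it is a multiple of the cohomology
suspension of $c_{k+1}$. So the $e$-invariant would be zero.
\end{proof}

In the scattering calculus an elliptic operator is Fredholm exactly when its
boundary symbol, a section of $\hom(E,F)$ over $\bV$, is invertible (see
\cite{MR}). A realization there amounts to a filling with $N=0$. Such a filling
is split, so a symbol with a scattering realization has a zero realization on the
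same bundles. The converse is false. On the $6$-ball, a constant symbol
representing the non-zero element of $\pi_5(U(2))=\bbZ/2$ has no filling with
$N=0$. It is stably trivial, since $\pi_5(U)=\bbZ$, so it has a zero realization
by Theorem~\ref{range}(iii). Thus the agreement between the two calculi found in
\cite{AM1} holds only after stabilization.

\subsection{Differential operators}

Let $G=\bbZ/2$ act on vector bundles by $\xi\mapsto-\xi$. In this subsection
K-theory has compact supports.

\begin{lemma}\label{forget}
If $V$ is an oriented real vector bundle of odd rank over a manifold $Q$, not
necessarily compact, then the forgetful map $K^0_G(V)\to K^0(V)$ is zero.
\end{lemma}

\begin{proof}
Put $V'=V\oplus\bbR$, with the antipodal action on both summands. The two halves
of $V'\setminus V$ are interchanged by $G$, so
\[
K^1_G(V'\setminus V)=K^1(V\times(0,\infty))\cong K^1(V')\cong K^0(V).
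\]
Under these identifications the exact sequence
\[
K^0_G(V)\longrightarrow K^1_G(V'\setminus V)\longrightarrow K^1_G(V')
\]
consists of the forgetful map followed by induction from the trivial subgroup. So
it is enough to show that induction is injective for $V'$.

By the Clifford form of the Thom isomorphism \cite[\S5]{Kasparov}, $C_0(V')$ is
$KK^G$-equivalent to the graded algebra $\cA=C_0(Q;\operatorname{Cliff}(V'))$.
Since $V'$ is oriented and of even rank, $G$ acts on $\cA$ by conjugation with
the normalized volume element, which is an even self-adjoint unitary multiplier.
So $\cA$ is equivariantly Morita equivalent to the same algebra with trivial
action. Induction commutes with $KK^G$-equivalences. For a trivial action it is
the map $K_*(\cA)\to K_*(\cA)\otimes R(G)$ given by the regular representation,
and this is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{odd}\textup{(ii)}]
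By Proposition~\ref{single} it suffices to find, over each component $Y$, a
filling with $2\tal=0$. If $Y$ is not orientable, any filling will do. Indeed,
transport around an orientation-reversing loop shows that $\tal=-\tal$, since the
structure group of $F$ is connected.

Let $Y$ be orientable. If $a$ were odd it would trivialize the sum of $r$ copies
of $\ell\otimes\bbC$, where $\ell$ is the tautological line bundle over
$\RP^{2k}$. But $[\ell\otimes\bbC]-1$ has order $2^k>r$ \cite{AdamsV}. So $a$ is
even.

Since $K^{-1}(\RP^{2k})=0$, for some $N$ the restriction of $a\oplus\Id$ to the
sphere at $y$ is null-homotopic through even maps. It therefore has an even
invertible extension to $\bV_y$. Together with $a\oplus\Id$ this defines a class
in
\[
K^0_G(\bV,SV\cup\bV_y)=K^0_G(V|_{Y\setminus\{y\}}).
\]
By Lemma~\ref{forget} the underlying non-equivariant class is zero. After further
stabilization the isomorphism thus extends from $SV\cup\bV_y$ to a filling $\ta$.
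On the fibre at $y$ the map $\phi_{\ta}$ is invariant under $\xi\mapsto-\xi$,
which has degree $-1$ on the one-point compactification of $\bbR^{2k+1}$. Hence
$\tal=-\tal$.

Finally, $\chi(\partial X)=2\chi(X)$ in odd dimensions, so a connected boundary
has even Euler characteristic.
\end{proof}

\end{document}
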